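\documentclass[pra,twocolumn,nofootinbib]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{How much decoherence makes relative facts absolute? Sharp bounds for the scenario of Lawrence, Markiewicz and \.{Z}ukowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the argument of Lawrence, Markiewicz and \.{Z}ukowski against relational quantum mechanics, and Drezet's reply that it mixes incompatible contexts. We determine when the contexts can be merged, for $N$ laboratories whose records have decohered to a visibility $v$. For complementary measurements and large $N$, all the facts have an exact joint distribution, in every state, up to the sharp threshold $Nv=\pi/2$. Consequently the least number of parties with which a sharp $Z$ and a noisy $vX$ measurement can violate a Bell inequality is asymptotic to $\pi/(2v)$. For arbitrary measurements no threshold exists, but the worst obstruction is of fourth order in $v$, and we find its leading coefficient.
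\end{abstract}

\maketitle

\section{Introduction}

Lawrence, Markiewicz and \.{Z}ukowski (LMZ) have argued \cite{LMZ} that the relative facts of Rovelli's relational quantum mechanics (RQM) \cite{Rovelli} conflict with quantum predictions. Their argument involves a three-qubit GHZ state and two observers A and B. Drezet answered that its four relations belong to four experimental contexts, whose data cannot be merged \cite{D1} (see also \cite{CDR}). After a rejoinder \cite{LMZ2} he restated this answer in \cite{D2}, stressing the part played in RQM by reduced density matrices and by decoherence. The whole exchange concerns one state and three perfectly isolated laboratories. The purpose of this note is to determine when the contexts \emph{can} be merged, for arbitrary states, any number of laboratories, and records that leak into an environment.

Two lines of earlier work bear on this question. Di Biagio and Rovelli \cite{DR} call a fact stable when the interference between its alternatives is negligible. This notion is approximate, and the neglected terms are of first order in the overlap of the environment states. The weakening of Wigner's friend effects by leaked information has been studied in specific models \cite{Baumann,Rivlin}. On the side of Bell's theorem, it is known that a dephased GHZ state remains nonlocal for suitable measurements \cite{Chaves}. Pl\'avala, G\"uhne and Quintino \cite{PGQ} proved that every finite incompatible set of qubit measurements violates some Bell inequality, when enough parties use it on a suitable state. They asked how many parties are needed and which states can be used. We will answer both questions, asymptotically, for the measurements that arise from the LMZ scenario.

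We start from the reduced density matrix. In laboratory $j=1,\dots,N$, the observer $A_j$ has interacted with a system $S_j$. The pair $S_jA_j$ lives in a finite-dimensional space, on which the possible facts $a_j$ correspond to orthogonal projectors $\Pi^j_{a_j}$ summing to the identity. The joint state $\rho$ of the laboratories is arbitrary. Each record then leaks into its own environment, through the isometry $\sum_a\Pi^j_a\otimes|\varepsilon^j_a\rangle$. We write $\Gamma_j(a,a')=\langle\varepsilon^j_a|\varepsilon^j_{a'}\rangle$ and define the visibility
\begin{equation}
v_j=\max_a\sum_{a'\neq a}|\Gamma_j(a,a')| .
\end{equation}
For a binary fact this is the modulus of the overlap of the two environment states.

A second observer $B_j$, who has no access to the environment, either leaves the record intact, so that it can be read, or measures $S_jA_j$ with a POVM $\{E^j_b\}$ having finitely many outcomes. Tracing out the environment amounts to replacing this POVM by
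\begin{equation}
\tilde E^j_b=\sum_{a,a'}\Gamma_j(a,a')\,\Pi^j_aE^j_b\Pi^j_{a'} .
\end{equation}
A context is the set $T$ of laboratories in which $B_j$ measures. Its probabilities are
\begin{equation}
P_T(a_{T^c},b_T)=\Tr\Big[\rho\bigotimes_{j\in T}\tilde E^j_{b_j}\bigotimes_{j\notin T}\Pi^j_{a_j}\Big].\label{PT}
\end{equation}
We call the records \emph{nondegenerate} if all the $\Pi^j_a=|a\rangle\langle a|$ have rank one. We call the experiment \emph{complementary} if, in addition, $\langle a|E^j_b|a\rangle$ does not depend on $a$. Mutually unbiased bases in any dimension are an example.

A \emph{table} is a real function $Q(a,b)$ of all $2N$ outcomes that has every $P_T$ as a marginal. Tables always exist (Appendix \ref{A}), and we measure the obstruction to merging the contexts by the least negative weight \cite{Neg}
\begin{equation}
\Ng=\min_Q\sum_{a,b}Q(a,b)_-,\qquad x_-=\max(-x,0).
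\end{equation}
When $\Ng=0$ we say that the facts are \emph{absolute}: a single probability distribution accounts for all $2^N$ contexts.\footnote{By Fine's theorem \cite{Fine}, $\Ng=0$ means that the $P_T$ satisfy all Bell inequalities. With one friend and two options per laboratory, this is also the condition of Local Friendliness \cite{Bong,HC}; see \cite{Xiang} for the GHZ case. In general, the normalized positive part of an optimal table reproduces each $P_T$ to within $\Ng$ in total variation.}

The LMZ experiment is complementary. It has three qubit laboratories, where in a suitable basis $A_j$ records $Z$ and $B_j$ measures $X$. For qubits we take the overlap to be real and nonnegative, so that the leak replaces $X$ by $v_jX$. With a common visibility $v$, the four relations discussed in \cite{D2} become
\begin{eqnarray}
\langle b_1b_2b_3\rangle&=&+v^3,\label{r1}\\
\langle b_1a_2a_3\rangle&=&-v,\\
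\langle a_1b_2a_3\rangle&=&-v,\\
\langle a_1a_2b_3\rangle&=&-v.\label{r4}
\end{eqnarray}
For this state one finds (Appendix \ref{B})
\begin{equation}
\Ng=\tfrac14\max\{0,\,3v+v^3-2\},\label{LMZN}
\end{equation}
as Mermin's inequality \cite{Mermin} suggests. At $v=1$ the contexts cannot be merged, in agreement with \cite{D2}. Below $v\simeq0.596$ they can be merged exactly, although interference is far from negligible. The difficulty is to control all states and all inequalities at once. Writing
\begin{equation}
t=\sum_jv_j,\quad\sigma=\sum_jv_j^2,\quad\sigma_2=\sum_{j<k}v_j^2v_k^2,
\end{equation}
we prove the following three statements.

\medskip
i) \emph{The threshold.} Consider complementary experiments.

(a) If $\prod_j(1+v_j)\le2$, then $\Ng=0$ for every state.

(b) For each $\tau<\pi/2$ there is $\delta>0$, depending only on $\tau$, such that $t\le\tau$ and $\max_jv_j\le\delta$ imply $\Ng=0$ for every state.

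(c) For qubits measured in $Z$ and $X$, a GHZ state has $\Ng>0$ whenever $\sum_j\arctan v_j>\pi/2$.

\medskip
ii) \emph{Above the threshold.} Every complementary experiment with $0<\sigma\le1/4$ satisfies
\begin{equation}
\Ng\le e^{-1/(7\sigma)}.\label{expup}
\end{equation}
Conversely, for qubits measured in $Z$ and $X$ at a common visibility, with $Nv\to\infty$ and $\sigma=Nv^2\to0$, a GHZ state has $\Ng\ge\exp[-(\pi^2/8+o(1))/\sigma]$.

\medskip
iii) \emph{Arbitrary measurements.} There are universal constants $C,\sigma_0>0$ for which the following holds.

(a) Every experiment with $t<1$ satisfies
\begin{equation}
\Ng\le\frac{e^{\sigma}\sigma_2}{4(1-t)}.\label{quart}
\end{equation}

(b) If the records are nondegenerate and $0<\sigma\le\sigma_0$, then, whatever the value of $t$,
\begin{equation}
\Ng\le\Big(\tfrac14+C\sqrt\sigma\ln\tfrac1\sigma\Big)\sigma_2 .\label{quartb}
\end{equation}

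(c) For any visibilities with $\sigma\le\sigma_0$, some qubit experiment has $\Ng\ge(\tfrac14-C\sigma)\sigma_2$.

\medskip
Point i) is our main result. Let $v_N$ be the largest common visibility at which $N\ge2$ qubit laboratories, measured in $Z$ and $X$, have absolute facts in every state. (All smaller visibilities then have this property, since $v$ can be lowered by adding classical noise to the $b_j$.) We obtain
\begin{equation}
2^{1/N}-1\le v_N\le\tan\frac{\pi}{2N},\qquad\lim_{N\to\infty}Nv_N=\frac\pi2 .
\end{equation}
If each collision with the environment multiplies $v$ by a fixed $g\in(0,1)$, then $\ln N/\ln(1/g)+O(1)$ collisions per laboratory are necessary and sufficient to reach this threshold. Read in the other direction, point i) addresses the questions of \cite{PGQ}. The pair $(Z,vX)$ is incompatible for every $v>0$, and the least number of parties needed to turn this into a Bell violation is $(\pi/2+o(1))/v$ as $v\to0$. No state and no inequality does asymptotically better than a GHZ state with a full-correlation inequality.

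Point ii) shows that there is a second scale. In the worst case the obstruction appears at $v\simeq\pi/(2N)$, but it remains exponentially small in $1/(Nv^2)$ until $v$ is of order $N^{-1/2}$. Point iii) shows that complementarity is needed for a threshold to exist. It also gives the worst-case law for nondegenerate records, uniformly in $N$, the dimensions, the state and the POVMs:
\begin{equation}
\sup\Ng=\Big(\tfrac14+o(1)\Big)\sum_{j<k}v_j^2v_k^2\qquad(\sigma\to0).
\end{equation}
Thus facts become absolute much faster than they become stable in the sense of \cite{DR}. Stability asks that interference be absent, while absoluteness only asks that it be compatible with some joint distribution.

Several things remain open. We have no rate for the convergence of $Nv_N$, and the constants $1/7$ and $\pi^2/8$ in point ii) do not match. Our model also assumes independent environments and one measurement for each $B_j$.

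To sum up, the prohibition on merging contexts invoked in \cite{D1,D2} has a definite range. For the isolated laboratories of LMZ no joint distribution exists. For complementary measurements one exists in every state after a finite amount of decoherence, and for all other measurements it fails by at most a term of fourth order. These statements concern only the probabilities (\ref{PT}), so they hold on either side of the debate about RQM.

\appendix

\section{Tables and Bell operators}\label{A}

For strings $a,a',b$, let $\Pi_a$, $E_b$ and $\Gamma(a,a')$ denote the products over all laboratories. Call a real function \emph{admissible} if it has the form $f(a,b)=\sum_Tf_T(a_{T^c},b_T)$. Let $F$ be the Hermitian operator obtained by summing each $f_T$ against the operators in Eq.~(\ref{PT}). Then $Q$ is a table exactly when $\sum fQ=\Tr\rho F$ for all admissible $f$. We use two properties.

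(A1) If $a$ and $a'$ differ only at $j$, then $f(a,b)-f(a',b)$ does not depend on $b_j$.

(A2) If $c$ is any string with $c_j=a_j$ wherever $a_j=a'_j$, then
\begin{equation}
\Pi_aF\Pi_{a'}=\Gamma(a,a')\sum_bf(c,b)\,\Pi_aE_b\Pi_{a'} .\label{block}
\end{equation}

It suffices to check these for $f=f_T$. The first holds because $f_T$ never depends on both $a_j$ and $b_j$. In the second, the sum over $b_j$ for $j\notin T$ gives $\Pi^j_{a_j}\Pi^j_{a_j'}$, which vanishes unless $a_j=a_j'=c_j$.

Taking $c=a$ shows that
\begin{equation}
Q(a,b)=\re\sum_{a'}\Gamma(a,a')\Tr[\rho\,\Pi_aE_b\Pi_{a'}]
\end{equation}
is a table. It is the real part of a Kirkwood--Dirac distribution \cite{KD}.

Now $\sum Q_-$ is the maximum of $-\sum fQ$ over all functions $0\le f\le1$. The functions for which $\sum fQ$ is constant on the affine space of tables are the admissible ones. Linear programming duality therefore gives
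\begin{equation}
\Ng=\max\{-\Tr\rho F:\ f\text{ admissible},\ 0\le f\le1\}.\label{dual}
\end{equation}
In particular, upper bounds need only be proved for pure states.

In a complementary experiment we discard outcomes that never occur and write
\begin{equation}
\langle a|E^j_b|a'\rangle=\mu_j(b)\,w^j_b(a,a'),\qquad w^j_b(a,a)=1 .
\end{equation}
Here $\mu_j$ is a probability distribution. Positivity of $E^j_b$ gives $|w^j_b|\le1$. For $a\ne a'$, completeness shows that $w^j_b(a,a')$ has mean zero under $\mu_j$. We put $\mu(b)=\prod_j\mu_j(b_j)$.

\section{GHZ states and the lower bounds}\label{B}

Let $|y_\pm\rangle=(|0\rangle\pm\ii|1\rangle)/\sqrt2$ and take the state
\begin{equation}
\big(|y_-\rangle^{\otimes N}+e^{\ii\phi}|y_+\rangle^{\otimes N}\big)/\sqrt2 .
\end{equation}
Let $A_j$ record $Z$ and let $B_j$ measure $Z\cos\alpha_j+X\sin\alpha_j$, with outcomes $\pm1$. We have $\langle y_-|Z|y_+\rangle=1$ and $\langle y_-|X|y_+\rangle=\ii$, while the diagonal elements of $Z$ and $X$ in this basis vanish. Hence all correlators of a nonempty proper subset of the laboratories are zero, and the full correlator in context $T$ is
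\begin{equation}
C_T=\re\,e^{\ii\phi}\prod_{j\in T}\zeta_j,\quad\zeta_j=\cos\alpha_j+\ii v_j\sin\alpha_j .
\end{equation}
For $z\in\{\pm1\}^N$ define
\begin{equation}
q(z)=\re\,e^{\ii\phi}\prod_j\frac{1+z_j\zeta_j}2,
\end{equation}
so that $\sum_zq(z)\prod_{j\in T}z_j=C_T$. Then
\begin{equation}
1+2\Ng=\max\{1,\|q\|_1\}.\label{WW}
\end{equation}
This is the criterion of Werner and Wolf and of \.{Z}ukowski and Brukner \cite{WW,ZB}, and we recall the argument. Put $z_j=a_jb_j$. For any table, the sum of $a_1\cdots a_NQ(a,b)$ at fixed $z$ equals $q(z)$, since both have the Fourier coefficients $C_T$. Thus $1+2\sum Q_-=\sum|Q|\ge\max\{1,\|q\|_1\}$. Equality is attained by the table $2^{-N}[\nu(z)+a_1\cdots a_Nq(z)]$, where $\nu=|q|/\|q\|_1$ (or $\nu$ is uniform if $q=0$).

The LMZ case is $N=3$ and $\phi=\alpha_j=\pi/2$. It gives Eqs.~(\ref{r1})--(\ref{r4}) and $\|q\|_1=(3v+v^3)/2$, hence Eq.~(\ref{LMZN}). From now on take $\phi=0$. Then $\sum q=1$, so that $\Ng=\sum_zq(z)_-$.

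For $\alpha_j=\pi/2$ and $\theta_j=\arctan v_j$,
\begin{equation}
q(z)=2^{-N}\prod_j(1+v_j^2)^{1/2}\cos\Big(\sum_jz_j\theta_j\Big).
\end{equation}
Suppose $\sum_j\theta_j>\pi/2$. Start from $z=(1,\dots,1)$ and flip the signs one at a time. The angle decreases in steps of at most $\pi/2$, so it visits $(\pi/2,\pi]$, where $q<0$. This proves i)(c).

For equal visibilities, let $S$ be a sum of $N$ independent fair signs. For fixed $0<\epsilon<\pi/2$,
\begin{equation}
\Ng\ge\sin\epsilon\;\Pr[\pi/2+\epsilon\le\theta S\le\pi].
\end{equation}
The moderate deviation principle states that $\ln\Pr[S\ge x\sqrt N]\sim-x^2/2$ when $x\to\infty$ and $x/\sqrt N\to0$ \cite{DZ}. It applies to both endpoints when $\sigma\to0$ and $Nv\to\infty$. The probability above is then $\exp[-((\pi/2+\epsilon)^2/2+o(1))/\sigma]$. Letting $\epsilon\to0$ proves the lower bound in ii).

Finally choose $\sin(\alpha_j/2)=v_j/\sqrt2$ and put $c_j=\cos(\alpha_j/2)=(1-v_j^2/2)^{1/2}$. Then
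\begin{equation}
\lambda_j=\frac{1-\zeta_j}2=v_j^2\Big(\frac12-\frac{\ii c_j}{\sqrt2}\Big),\qquad|\lambda_j|\le v_j^2 .
\end{equation}
If $z$ has minus signs exactly at $j$ and $k$,
\begin{equation}
q(z)=\re\,\lambda_j\lambda_k\prod_{l\ne j,k}(1-\lambda_l)=v_j^2v_k^2\big[-\tfrac14+O(\sigma)\big],
\end{equation}
with a universal implied constant. Summing over pairs proves iii)(c).

\section{An explicit table}\label{C}

We prove i)(a) and Eq.~(\ref{expup}). Let $P(a)=\langle a|\rho|a\rangle$, with marginals denoted by the same letter. For a nonempty set $U$ of laboratories, put
\begin{equation}
h_U(a,b)=\sum_{c,c'}\frac{\langle c'|\rho|c\rangle\,\Gamma(c,c')}{P(a_{U^c})}\prod_{j\in U}w^j_{b_j}(c_j,c'_j).
\end{equation}
The sum runs over strings $c,c'$ that agree with $a$ outside $U$ and differ from each other at every site of $U$. We set $h_U=0$ if $P(a_{U^c})=0$, in which case all the matrix elements in the sum vanish.

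The function $h_U$ is real, depends only on $(a_{U^c},b_U)$, and has mean zero in each $b_j$ with $j\in U$. Since $|\langle c'|\rho|c\rangle|\le[P(c)+P(c')]/2$, we have $|h_U|\le\prod_{j\in U}v_j$. Define
\begin{equation}
Q(a,b)=P(a)\mu(b)[1+h(a,b)],\qquad h=\sum_{U\neq\emptyset}h_U .
\end{equation}
Summing over $b_{T^c}$ removes the terms with $U\not\subset T$. For $U\subset T$, the sum over $a_U$ cancels the denominator. The remaining sum over $a_{T\setminus U}$ gives the part of Eq.~(\ref{PT}) that is off-diagonal exactly on $U$. So $Q$ is a table. Since $|h|\le\prod_j(1+v_j)-1$, statement i)(a) follows.

For Eq.~(\ref{expup}) we use a standard hypercontractive argument. Rio's inequality \cite{Rio} states that
\begin{equation}
\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2
\end{equation}
for real variables in $L^p$ with $p\ge2$ and $\Ex[Y|X]=0$. Fix $a$ and give $b$ the law $\mu$. Split $h$ according to whether $1\in U$, split each part according to whether $2\in U$, and so on. Applying the inequality at each split gives
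\begin{equation}
\|h\|_p^2\le\sum_{U\ne\emptyset}\prod_{j\in U}(p-1)v_j^2\le e^{(p-1)\sigma}-1 .
\end{equation}
Take $p=1+1/(4\sigma)\ge2$. As $(1+h)_-\le|h|^p$, we get $\Ng\le(e^{1/4}-1)^{p/2}\le e^{-1/(7\sigma)}$.

\section{The constant $\pi/2$}\label{D}

We prove i)(b) by contradiction. A violation produces a null vector of a Bell operator. We examine it along a random path of strings, and show that in the limit it gives a positive semidefinite kernel that cannot exist below $\pi/2$. We first need a fact about matrices.

\medskip
\emph{Lemma.} For every $M$ and $\epsilon>0$ there is $\eta>0$ with the following property. Let $C$ be a Hermitian matrix indexed by a subset of $\{0,\dots,M\}$, with diagonal entries $d_l>0$. Suppose that $|C(l,n)|\le\min(d_l,d_n)$ and that, for all indices $l<m<n$,
\begin{equation}
\big|C(l,n)-C(l,m)C(m,n)/d_m\big|\le\eta\,d_m .\label{markov}
\end{equation}
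Then $C\ge-\epsilon\,\mathrm{diag}(d)$.

\emph{Proof.} Otherwise take counterexamples with $\eta\to0$. Pass to a subsequence on which the index set is fixed, all ratios $d_l/d_n$ converge in $[0,\infty]$, and $C(l,n)/\sqrt{d_ld_n}$ converges to $r(l,n)$. The matrix $r$ has an eigenvalue at most $-\epsilon$.

Group together the indices whose limiting ratio is finite and nonzero. Between different groups $r=0$, by the bound on $|C|$. Within a group, Eq.~(\ref{markov}) gives $r(l,n)=r(l,m)r(m,n)$ for $l<m<n$, and $|r|\le1$. Number the group $1,2,\dots$ in increasing order and put $r_k=r(k,k+1)$. With orthonormal vectors $e_k$, define $g_1=e_1$ and $g_{k+1}=r_kg_k+(1-|r_k|^2)^{1/2}e_{k+1}$. The block of $r$ is the Gram matrix of the $g_k$. Hence $r\ge0$, a contradiction. $\square$

\medskip
\emph{Step 1: a null vector.} Suppose that i)(b) fails for some $\tau<\pi/2$. There is then a sequence of complementary experiments with $t\le\tau$, $\Ng>0$ and $\delta=\max_jv_j\to0$. Consider one of them. By Eq.~(\ref{dual}), some admissible $f\ge0$ has an operator $F$ with a negative eigenvalue. Adding a constant to $f$, we may assume that $f>0$ and $F\psi=0$ for a nonzero vector $\psi$.

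Put $d_a=\langle a|F|a\rangle=\sum_b\mu(b)f(a,b)>0$. Normalize $\psi$ so that $\max_ad_a|\psi(a)|^2=1$, and let the maximum be attained at the string $o$. Equation (\ref{block}), with $c=a$ and with $c=a'$, gives $|\langle a|F|a'\rangle|\le|\Gamma(a,a')|\min(d_a,d_{a'})$. Therefore
\begin{equation}
|\bar\psi(a)\langle a|F|a'\rangle\psi(a')|\le|\Gamma(a,a')| .\label{entry}
\end{equation}

\emph{Step 2: a random path.} A \emph{step} $s=(j,\alpha)$, with $\alpha\ne o_j$, sets the fact at site $j$ to $\alpha$. Give it the weight $\gamma_s=|\Gamma_j(o_j,\alpha)|$, discard steps of weight zero, and let $u=\sum_s\gamma_s\le\tau$. Row $o$ of $F\psi=0$ and Eq.~(\ref{entry}) give $1\le e^u-1$, so $u\ge\ln2$.

Draw independent steps $s_1,s_2,\dots$ with probabilities $\gamma_s/u$. Each site has probability at most $\delta/\ln2$. Let $a^n$ be the result of applying $s_1,\dots,s_n$ to $o$ in this order. Let $\Omega_n$ be the event that these steps lie on distinct sites. For $s_k=(j,\alpha)$ put
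\begin{equation}
\xi_k(b)=\Gamma_j(o_j,\alpha)\,w^j_{b_j}(o_j,\alpha)/\gamma_{s_k}.
\end{equation}
This function depends only on $b_j$, has mean zero under $\mu$, and satisfies $|\xi_k|\le1$. On $\Omega_n$, for $l\le m\le n$, Eq.~(\ref{block}) with $c=a^m$ gives
\begin{eqnarray}
&&\langle a^l|F|a^n\rangle=\gamma_{s_{l+1}}\cdots\gamma_{s_n}C(l,n),\\
&&C(l,n)=\sum_b\mu(b)f(a^m,b)\,\xi_{l+1}\cdots\xi_n .\label{Cln}
\end{eqnarray}
In particular $C(l,n)$ does not depend on the choice of $m$. Define, for $l\le n$,
\begin{equation}
K(l,n)=\Ex\big[1_{\Omega_n}\bar\psi(a^l)\,C(l,n)\,\psi(a^n)\big],
\end{equation}
and extend $C$ and $K$ to Hermitian matrices. The random variable in brackets has modulus at most one, and $K(0,0)=1$.

On $\Omega_l$, multiply row $a^l$ of $F\psi=0$ by $\bar\psi(a^l)$. By Eq.~(\ref{entry}), the terms in which $a'$ differs from $a^l$ at one of the $l$ sites already used contribute at most $l\delta e^\tau$ in modulus. Every other nonzero term is reached from $a^l$ by $k\ge0$ steps on distinct new sites, in $k!$ possible orders. Taking expectations,
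\begin{equation}
\Big|\sum_{k\ge0}\frac{u^k}{k!}K(l,l+k)\Big|\le l\delta e^\tau .
\end{equation}
Pass to a subsequence of experiments along which $u$ and all the $K(l,n)$ converge. Call the limits $u_*\le\tau$ and $K_*$. Then $|K_*|\le1$, $K_*(0,0)=1$, and
\begin{equation}
\sum_{k\ge0}\frac{u_*^k}{k!}K_*(l,l+k)=0\qquad\text{for all }l\ge0 .\label{rec}
\end{equation}

\emph{Step 3: $K_*$ is positive semidefinite.} We remove correlations by conditioning on a few random coordinates, a device borrowed from \cite{Montanari,RT}. Fix $M\geq1$ and $\epsilon>0$, take $\eta$ from the Lemma, and fix an integer $J$. Draw $J$ further independent blocks of $M$ steps each, and draw $k$ uniformly from $\{0,\dots,J-1\}$. Let $\Lambda$ be the set of sites occurring in the first $k$ blocks.

For $l<m<n\le M$, give $b$ the law $\nu_m(b)=\mu(b)f(a^m,b)/d_{a^m}$. Put $X=\xi_{l+1}\cdots\xi_m$ and $Y=\xi_{m+1}\cdots\xi_n$. For each value $y$ of $b_\Lambda$ define
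\begin{equation}
\Delta_{lmn}(y)=\nu_m[XY|y]-\nu_m[X|y]\,\nu_m[Y|y],
\end{equation}
where $\nu_m[\,\cdot\,|y]$ denotes conditional expectation. Let $\Lambda'$ be the union of $\Lambda$ and the sites of $s_{m+1},\dots,s_{m+M}$. Since $Y$ is a function of $b_{\Lambda'}$ and $|Y|\le1$,
\begin{equation}
\nu_m\big[|\Delta_{lmn}|^2\big]\le\big\|\nu_m[X|b_{\Lambda'}]\big\|^2-\big\|\nu_m[X|b_\Lambda]\big\|^2,
\end{equation}
with norms in $L^2(\nu_m)$. The steps $s_1,\dots,s_m$ determine $\nu_m$ and $X$. Given these steps, $k$ and the first $k$ blocks, $\Lambda'$ is distributed as the set of sites of the first $k+1$ blocks. The average over $k$ therefore telescopes, and $\Ex\,\nu_m[|\Delta_{lmn}|^2]\le1/J$.

Call $m$ \emph{bad} for $y$ if $|\Delta_{lmn}(y)|>\eta$ for some $l,n$ with $l<m<n\le M$. Let $\beta_m$ be the $\nu_m$-probability that $m$ is bad. Markov's inequality gives
\begin{equation}
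\Ex\beta_m\le M^2/(J\eta^2).\label{beta}
\end{equation}

Let $\Omega$ be the event that $s_1,\dots,s_M$ and the $JM$ extra steps all lie on distinct sites. Its probability tends to one as $\delta\to0$. On $\Omega$, define $C_y(l,n)$ by restricting the sum in Eq.~(\ref{Cln}) to $b_\Lambda=y$. This quantity is still independent of $m$. Indeed, by (A1), $f(a^m,b)-f(a^{m-1},b)$ does not depend on the coordinate of $b$ at the site of $s_m$, and averaging $\xi_m$ over that coordinate gives zero.

Write $d_y(m)=C_y(m,m)>0$. The choices $m=l$ and $m=n$ show that $|C_y(l,n)|\le\min(d_y(l),d_y(n))$. An intermediate choice gives
\begin{equation}
C_y(l,n)-\frac{C_y(l,m)C_y(m,n)}{d_y(m)}=d_y(m)\Delta_{lmn}(y).
\end{equation}
So the Lemma applies to $C_y$ restricted to the indices that are not bad for $y$.

Take complex numbers $z_0,\dots,z_M$ of modulus at most one and put $x_n=z_n\psi(a^n)$. Then $\sum_y|x_n|^2d_y(n)\le1$, and the part of this sum where $n$ is bad is at most $\beta_n$. By the Cauchy--Schwarz inequality, for each $l$ and $n$ the sum of $|\bar x_lC_y(l,n)x_n|$ over those $y$ for which $l$ is bad is at most $\sqrt{\beta_l}$. Since $C=\sum_yC_y$, we obtain on $\Omega$
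\begin{equation}
\sum_{l,n}\bar x_lC(l,n)x_n\ge-(M+1)\Big(\epsilon+2\sum_m\sqrt{\beta_m}\Big).
\end{equation}
Take expectations, use Eq.~(\ref{beta}), and pass to the limit along our subsequence:
\begin{equation}
\sum_{l,n}\bar z_lK_*(l,n)z_n\ge-(M+1)\Big(\epsilon+\frac{2M(M+1)}{\eta\sqrt J}\Big).
\end{equation}
Letting $J\to\infty$ and then $\epsilon\to0$ proves the claim.

\emph{Step 4: the contradiction.} By Step 3, $K_*(l,n)=\langle g_l|g_n\rangle$ for vectors $g_n$ in a Hilbert space, with $\|g_n\|\le1$ and $\|g_0\|=1$. Choose $0<\lambda<1$ with $u_*/\lambda<\pi/2$, and put $g(\theta)=\sum_n\lambda^ne^{\ii n\theta}g_n$. Expanding the absolutely convergent series and using Eq.~(\ref{rec}),
\begin{eqnarray}
&&\int_0^{2\pi}\frac{d\theta}{2\pi}\exp\Big(\frac{u_*}{\lambda}e^{-\ii\theta}\Big)\|g(\theta)\|^2\nonumber\\
&&\qquad=\sum_l\lambda^{2l}\sum_k\frac{u_*^k}{k!}K_*(l,l+k)=0 .
\end{eqnarray}
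The phase of the exponential is $-(u_*/\lambda)\sin\theta$, so its real part is strictly positive. Hence $g(\theta)$ vanishes identically, which contradicts $\|g_0\|=1$. This proves i)(b).

\section{The fourth-order law}\label{E}

Let $\psi$ be a unit vector, $\psi_a=\Pi_a\psi$, and let $f$ be admissible with $0\le f\le1$. Write
\begin{equation}
\langle\psi|F|\psi\rangle=D+W+R,
\end{equation}
where the three terms collect the blocks (\ref{block}) in which $a$ and $a'$ differ at no site, at one site, and at two or more sites. We have $D=\sum_{a,b}f(a,b)\langle\psi_a|E_b|\psi_a\rangle\ge0$.

Let $\varphi_a=\sum_{a'}\Gamma(a,a')\psi_{a'}$, summed over the strings that differ from $a$ at two or more sites. The $\psi_{a'}$ are orthogonal, so
\begin{equation}
\sum_a\|\varphi_a\|^2\le\sum_{|U|\ge2}\prod_{j\in U}v_j^2\le e^\sigma\sigma_2 .
\end{equation}
Since $R=\sum_{a,b}f(a,b)\langle\psi_a|E_b|\varphi_a\rangle$ and $f^2\le f$, the Cauchy--Schwarz inequality gives $|R|\le(De^\sigma\sigma_2)^{1/2}$. Minimizing over $D$, we see that for $\chi<1$
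\begin{equation}
W\ge-\chi D-\omega\ \Rightarrow\ \langle\psi|F|\psi\rangle\ge-\frac{e^\sigma\sigma_2}{4(1-\chi)}-\omega .\label{square}
\end{equation}

Suppose that $a$ and $a'$ differ only at $j$, and let $m(b)=\min\{f(a,b),f(a',b)\}$. By (A1), $f(a,b)-m(b)$ does not depend on $b_j$. Also $\sum_{b_j}\Pi_aE_b\Pi_{a'}=0$. We may therefore replace $f$ by $m$ in this block. Using
\begin{equation}
2|\langle\psi_a|E_b|\psi_{a'}\rangle|\le\langle\psi_a|E_b|\psi_a\rangle+\langle\psi_{a'}|E_b|\psi_{a'}\rangle,
\end{equation}
we find that site $j$ contributes at most $v_jD$ to $|W|$. Equations (\ref{square}) and (\ref{dual}), with $\chi=t$ and $\omega=0$, prove iii)(a).

For iii)(b), let $v_1$ be the largest visibility and put $\kappa=(\sigma-v_1^2)^{1/2}$. If $\kappa=0$, part (a) applies. Otherwise we keep the bound $v_1D$ for site 1 and treat the other sites more carefully. Let $\langle\cdot\rangle_a$ be the mean over the product distribution $\mu_a(b)=\langle a|E_b|a\rangle$. Put $\psi(a)=\langle a|\psi\rangle$ and $D_a=|\psi(a)|^2\langle f(a,\cdot)\rangle_a$, so that $D=\sum_aD_a$.

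Consider an unordered pair $\{a,a'\}$ that differs only at a site $j\ge2$. Label it so that $|\psi(a')|\le|\psi(a)|$, and put $\gamma=|\Gamma(a,a')|$. We may assume $\gamma\psi(a')\ne0$. The pair contributes $2\gamma|\psi(a)|^2\langle m\xi\rangle_a$ to $W$, where
\begin{equation}
\xi(b_j)=\re\Big[\frac{\Gamma(a,a')\psi(a')}{\gamma\,\psi(a)}\,\frac{\langle a_j|E^j_{b_j}|a_j'\rangle}{\langle a_j|E^j_{b_j}|a_j\rangle}\Big]
\end{equation}
and $\xi=0$ where the last denominator vanishes. Completeness and positivity of the POVM give
\begin{equation}
\langle\xi\rangle_a=0,\qquad|\psi(a)|^2\mu_a\,\xi^2\le|\psi(a')|^2\mu_{a'},\label{xi}
\end{equation}
and in particular $\langle\xi^2\rangle_a\le1$.

Let $\xi_>$ equal $\xi$ where $|\xi|>\kappa/v_j$, and zero elsewhere. Put $\xi_0=\xi-\xi_>+\langle\xi_>\rangle_a$. This function has mean zero and variance at most one, and $|\xi_0|\le2\kappa/v_j$. As $f(a,\cdot)-m$ does not depend on $b_j$,
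\begin{equation}
\langle m\xi\rangle_a=\langle f(a,\cdot)\xi_0\rangle_a+\langle m\xi_>\rangle_a-\langle m\rangle_a\langle\xi_>\rangle_a .
\end{equation}
We have $|\xi_>|\le(v_j/\kappa)\xi^2$. By Eq.~(\ref{xi}), the last two terms multiplied by $|\psi(a)|^2$ are bounded in modulus by $(v_j/\kappa)D_{a'}$ and $(v_j/\kappa)D_a$. Their total contribution to $W$, over all pairs, is thus at most $2\sum_{j\ge2}(v_j^2/\kappa)D=2\kappa D$ in modulus.

The first terms add up to $\sum_a|\psi(a)|^2\langle f(a,\cdot)L_a\rangle_a$, with $L_a=\sum_{j\ge2}\ell_j(b_j)$. Here $\ell_j$ is the sum of $2\gamma\xi_0$ over the pairs at site $j$ whose first member is $a$. Under $\mu_a$ the $\ell_j$ are independent and have mean zero, with $|\ell_j|\le4\kappa$ and $\langle\ell_j^2\rangle_a\le4v_j^2$. The inequality $e^{-x}\le1-x+4x^2$, valid for $|x|\le4$, then gives $\langle e^{-L_a/\kappa}\rangle_a\le e^{16}$.

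Take $y=4\kappa\ln(1/\kappa)$. Since $0\le f\le1$,
\begin{equation}
fL_a\ge-yf-(L_a+y)_-\ge-yf-\kappa e^{-(L_a+y)/\kappa}.
\end{equation}
Collecting the estimates,
\begin{equation}
W\ge-(v_1+2\kappa+y)D-e^{16}\kappa^5 .
\end{equation}
Finally $v_1,\kappa\le\sqrt\sigma$, and $\kappa^4\le\sigma\kappa^2\le\sum_jv_j^2(\sigma-v_j^2)=2\sigma_2$. So Eq.~(\ref{square}) applies with $\chi=O(\sqrt\sigma\ln(1/\sigma))$ and $\omega=O(\sqrt\sigma)\,\sigma_2$. With Eq.~(\ref{dual}), this proves Eq.~(\ref{quartb}).

\begin{thebibliography}{99}
\bibitem{LMZ} J. Lawrence, M. Markiewicz and M. \.{Z}ukowski, Quantum \textbf{7}, 1015 (2023); arXiv:2208.11793.
\bibitem{Rovelli} C. Rovelli, Int. J. Theor. Phys. \textbf{35}, 1637 (1996).
\bibitem{D1} A. Drezet, arXiv:2209.01237.
\bibitem{CDR} E. G. Cavalcanti, A. Di Biagio and C. Rovelli, arXiv:2305.07343.
\bibitem{LMZ2} J. Lawrence, M. Markiewicz and M. \.{Z}ukowski, Found. Phys. \textbf{54}, 45 (2024); arXiv:2210.09025.
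\bibitem{D2} A. Drezet, arXiv:2504.02836.
\bibitem{DR} A. Di Biagio and C. Rovelli, Found. Phys. \textbf{51}, 30 (2021).
\bibitem{Baumann} V. Baumann, arXiv:2308.08260.
\bibitem{Rivlin} T. Rivlin, S. Engineer and V. Baumann, arXiv:2507.21221.
\bibitem{Chaves} R. Chaves, A. Ac\'in, L. Aolita and D. Cavalcanti, arXiv:1311.4678.
\bibitem{PGQ} M. Pl\'avala, O. G\"uhne and M. T. Quintino, arXiv:2403.10564.
\bibitem{Neg} S. W. Al-Safi and A. J. Short, Phys. Rev. Lett. \textbf{111}, 170403 (2013); G. Oas, J. A. de Barros and C. Carvalhaes, Phys. Scr. \textbf{T163}, 014034 (2014).
\bibitem{Fine} A. Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).
\bibitem{Bong} K.-W. Bong \emph{et al.}, Nat. Phys. \textbf{16}, 1199 (2020).
\bibitem{HC} M. Haddara and E. G. Cavalcanti, arXiv:2407.20346.
\bibitem{Xiang} Y. Xiang, arXiv:2612.43244.
\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
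\bibitem{KD} D. R. M. Arvidsson-Shukur \emph{et al.}, arXiv:2403.18899.
\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{64}, 032112 (2001).
\bibitem{ZB} M. \.{Z}ukowski and \v{C}. Brukner, Phys. Rev. Lett. \textbf{88}, 210401 (2002).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998), Sec.~3.7.
\bibitem{Rio} E. Rio, J. Theor. Probab. \textbf{22}, 146 (2009).
\bibitem{Montanari} A. Montanari, Eur. Trans. Telecommun. \textbf{19}, 385 (2008).
\bibitem{RT} P. Raghavendra and N. Tan, in \emph{Proceedings of the 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012), p.~373.
\end{thebibliography}

\end{document}
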